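\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{S}^1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Uniqueness for the stochastic Camassa--Holm equation]
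{Pathwise uniqueness of dissipative solutions to the Camassa--Holm equation with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R60, 35A02; Secondary: 35G25, 60H15}
\keywords{Camassa--Holm equation; transport noise; dissipative solution; pathwise uniqueness; Oleinik bound}

\begin{document}

\begin{abstract}
We study the periodic Camassa--Holm equation with transport noise
$\sigma(x)\pd_xu\circ\d W$, where $\sigma\in W^{2,\infty}$, for arbitrary $H^1$ data.
Galimberti, Holden, Karlsen and Pang constructed global martingale solutions by
vanishing viscosity. We prove that these solutions obey an Oleinik-type bound, and
that they are pathwise unique, through wave breaking, for as long as they do not
vanish on an explicit set of degenerate zeros of $\sigma$. This set is empty for an
open dense set of $\sigma\in W^{2,\infty}$, and for every $\sigma\in C^{2,1/4}$.
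The equation then has a unique global, probabilistically strong, dissipative solution.
It depends continuously on the data and is the limit of the whole family of viscous
approximations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and main results}
This paper concerns the initial-value problem for
\begin{equation}\label{eq:sch}
0=\d u+\bigl[u\,\pd_xu+\pd_xP\bigr]\d t+\sigma\,\pd_xu\circ\d W,
\qquad P=K*\Bigl(u^2+\tfrac12\abs{\pd_xu}^2\Bigr),
\end{equation}
on $(0,T)\times\T$, where $\T=\R/2\pi\mathbb Z$. Here $W$ is a real Wiener process,
$\sigma\in W^{2,\infty}(\T)$, and $K$ is the periodic function equal to
$\cosh(x-\pi)/(2\sinh\pi)$ on $[0,2\pi]$, so that $K-K''=\delta_0$.

For $\sigma=0$ this is the Camassa--Holm (CH) equation \cite{CH}. Its solutions can
break, meaning that $\pd_xu$ tends to $-\infty$ in finite time, and weak solutions
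are not unique afterwards. Dissipative solutions, which discard the energy that
concentrates at breaking, were constructed by Xin and Zhang \cite{XZ}, Bressan and
Constantin \cite{BC}, and Holden and Raynaud \cite{HR}. Their uniqueness was proved by
Jamr\'oz \cite{Jam} and, for data with $\pd_xu_0$ bounded above, by Grunert
\cite{Gru}. This followed work of Dafermos \cite{Daf} on the Hunter--Saxton equation.

With transport noise, regular solutions are unique up to wave breaking \cite{ABD},
and the viscous equation is globally well posed \cite{HKP3}. The closest earlier work
is that of Galimberti, Holden, Karlsen and Pang \cite{GHKP}. For
$\sigma\in W^{2,\infty}$ and initial laws on $H^1$ with a moment of order $p_0>4$,
they obtained global martingale solutions of \eqref{eq:sch} that satisfy
\begin{equation}\label{eq:energy}
\begin{aligned}
\norm{u(t)}_{H^1}^2-\norm{u(s)}_{H^1}^2
&\le\int_s^t\!\!\int_\T\tfrac14(\sigma^2)''u^2
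+\Bigl(\abs{\sigma'}^2-\tfrac14(\sigma^2)''\Bigr)\abs{\pd_xu}^2\d x\,\d r\\
&\quad+\int_s^t\!\!\int_\T\sigma'\Bigl(u^2-\abs{\pd_xu}^2\Bigr)\d x\,\d W
\end{aligned}
\end{equation}
for $s=0$ and a.e.\ $s$, and all $t>s$. They left two questions open: pathwise
uniqueness, and a one-sided (Oleinik) bound on $\pd_xu$. One-sided bounds have been
studied for the stochastic Hunter--Saxton equation \cite{HKP1,HKP2} and for a
stochastically forced variational wave equation \cite{GV}. Martingale solutions of the
CH equation with linear multiplicative noise were recently constructed in \cite{LYZ}.
We know of no earlier uniqueness result past wave breaking for \eqref{eq:sch} with
non-constant $\sigma$.

The inequality \eqref{eq:energy} for a.e.\ $s$ does not select a solution: when
$\sigma=0$, it also holds for conservative solutions. We call a weak solution
\emph{dissipative} if, almost surely,
\begin{equation}\label{eq:diss}
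\liminf_{\ell\to\infty}\ \ell\int_0^T\!\!\int_{\{\pd_xu>\ell\}}
\abs{\pd_xu}^2\d x\,\d t=0.
\end{equation}
This says that no energy enters through $\pd_xu=+\infty$. We shall see that the
solutions of \cite{GHKP} satisfy \eqref{eq:diss}, and that \eqref{eq:diss} is
equivalent to the usual selection conditions (Remark \ref{rem:equiv}).

Let $\cB\subset\T$ be the set of points $x_0$ such that
$\sigma(x_0)=\sigma'(x_0)=0$ and there is \emph{no} Lipschitz function $h_0$ with
\begin{equation}\label{eq:tame}
\abs{\sigma\sigma''-h_0}\lesssim\abs{\sigma}^{4/3}\quad\text{a.e.\ near $x_0$.}
\end{equation}
This set is closed. It is empty if all zeros of $\sigma$ are simple, which is an open
and dense condition in $W^{2,\infty}$. It is also empty if $\sigma\in C^{2,1/4}$, or
if $\sigma\in W^{2,\infty}$ is piecewise $C^{2,1/4}$; see Appendix \ref{sec:B}.

\begin{thm}[existence, one-sided bound, uniqueness]\label{thm:main}
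Let $\sigma\in W^{2,\infty}(\T)$.
\begin{itemize}
\item[(i)] For every probability measure $\nu$ on $H^1(\T)$ there is a dissipative
martingale solution of \eqref{eq:sch} with initial law $\nu$ which, almost surely,
satisfies \eqref{eq:energy} for all $0\le s<t\le T$.
\item[(ii)] Almost surely, every dissipative solution is right-continuous in $H^1$ at
every $t\in[0,T)$ and satisfies, for all $t\in(0,T]$,
\begin{equation}\label{eq:oleinik}
\pd_xu(t,\cdot)\le Ce^{C\norm{W}_{C([0,T])}}
\Bigl(1+\sup_{s\le T}\norm{u(s)}_{H^1}^2\Bigr)\Bigl(1+\frac1t\Bigr),
\end{equation}
where $C$ depends only on $\norm{\sigma}_{W^{2,\infty}}$.
\item[(iii)] Let $u$ and $\bar u$ be dissipative solutions on the same stochastic
basis, with the same Wiener process and initial value. Then, almost surely,
$u=\bar u$ on $[0,T_\cB]$, where
\[
T_\cB=T\wedge\inf\bigl\{t:\ u(t,x)=0\text{ for some }x\in\cB\bigr\}.
\]
\end{itemize}
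\end{thm}

\begin{thm}[global well-posedness]\label{thm:wp}
Let $\sigma\in W^{2,\infty}(\T)$ with $\cB=\emptyset$. Fix a stochastic basis, a
Wiener process $W$ on it, and an $\cF_0$-measurable $u_0$ with values in $H^1(\T)$.
\begin{itemize}
\item[(i)] There is exactly one dissipative solution $u$ with $u(0)=u_0$. It is a
measurable function of $(u_0,W)$ and satisfies \eqref{eq:energy} for all $s<t$.
\item[(ii)] If $\cF_0$-measurable data converge to $u_0$ in $H^1$ in probability,
then their solutions converge to $u$ in $C([0,T]\times\T)$ in probability.
\item[(iii)] If $u_0\in L^{p_0}(\Omega;H^1)$ for some $p_0>4$, then the solutions
$u_\ep$ of the viscous equation \eqref{eq:visc} converge to $u$ in
$C([0,T]\times\T)$ in probability as $\ep\downarrow0$.
\end{itemize}
\end{thm}

One case remains open. If $\cB\ne\emptyset$ and the solution reaches the value zero
on $\cB$, we neither prove nor disprove uniqueness after that time.

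\subsection{Outline of main ideas}
As in \cite{ABD}, we remove the noise by composing with the flow of $\sigma$. A
renormalisation of the resulting random PDE turns \eqref{eq:diss} into
\eqref{eq:oleinik} (Section \ref{sec:oleinik}). We then verify \eqref{eq:diss} for
the viscous limits, taking their existence from \cite{GHKP}
(Section \ref{sec:existence}). The idea of controlling the positive part of the
gradient by its own energy balance comes from \cite{CK,GHKP}.

For uniqueness we follow characteristics $X$, in the spirit of \cite{Daf,Jam}. Along
them $\pd_xu$ solves a Riccati equation, which we linearise. Breaking then becomes a
transversal zero of the linear system; transversality is also the mechanism used in
\cite{BC}. The noise enters this system only through
\[
\Lambda=\int\sigma'(X)\circ\d W=\int\sigma'(X)\,\d W+\frac12\int(\sigma\sigma'')(X)\,\d t,
\]
and the distance between two solutions is controlled by the difference of their
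$\Lambda$'s (Section \ref{sec:char}).

The main difficulty is that $\sigma\sigma''$ is only bounded, while the noise that
could regularise it degenerates at the zeros of $\sigma$. In Section \ref{sec:noise}
we use a variant of Zvonkin's transformation \cite{Zv} (see also \cite{FGP}) in which
the corrector depends on the velocity of the characteristic. That velocity is
Lipschitz in time. As a result, the region $\abs\sigma\sim\kappa$ costs a factor
$\kappa^{-1/3}$, rather than the factor $\kappa^{-1}$ given by a corrector that
ignores the velocity. Near a simple zero, the time-integrated energy in that region
is $O(\kappa^{1/3})$. The two exponents cancel, and summing over dyadic $\kappa$
gives a log-Lipschitz estimate. This suffices for an Osgood-type argument
(Section \ref{sec:unique}).

\section{Preliminaries and solution concepts}\label{sec:prelim}

Stochastic bases satisfy the usual conditions. We write $(\cdot,\cdot)$ for the $L^2$
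product, and
\[
q=\pd_xu,\qquad G=u^2-P,\qquad\cA\varphi=\pd_x(\sigma\varphi).
\]
Note that $-\pd_{xx}^2P=\frac12q^2+G$ and
$\norm{G}_{L^\infty}+\norm{\pd_xP}_{L^\infty}\lesssim\norm{u}_{H^1}^2$. We fix bounded
Borel representatives of $\sigma''$ and of other functions in $L^\infty$.

\begin{defin}[dissipative solution]\label{def:sol}
A \emph{weak solution} of \eqref{eq:sch} is an adapted process $u$ with weakly
continuous paths in $H^1(\T)$ such that, for all $\varphi\in C^\infty(\T)$,
\[
\d(u,\varphi)=-(uq+\pd_xP,\varphi)\,\d t+\tfrac12(u,\cA^2\varphi)\,\d t
+(u,\cA\varphi)\,\d W.
\]
It is \emph{dissipative} if \eqref{eq:diss} holds almost surely. We speak of a
\emph{martingale} solution when the basis and $W$ are among the unknowns.
\end{defin}

The paths of a weak solution are bounded in $H^1$ and continuous in $(t,x)$. No
moments are assumed.

Let $\sigma_\ep$ and $z_\ep$ be mollifications of $\sigma$ and $u_0$. By \cite{HKP3},
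the viscous problem
\begin{equation}\label{eq:visc}
0=\d u_\ep+\bigl[u_\ep\pd_xu_\ep+\pd_xP_\ep-\ep\pd_{xx}^2u_\ep\bigr]\d t
+\sigma_\ep\pd_xu_\ep\circ\d W,\qquad u_\ep(0)=z_\ep,
\end{equation}
has a unique strong solution. We use the following results from
\cite[Theorems 1.1 and 2.3, Proposition 3.2, (3.4), Sections 4--7]{GHKP}.\footnote{That
paper asks for smooth $\sigma_\ep\to\sigma$ in $W^{2,\infty}$. If $\sigma\notin C^2$,
this has to be read as bounded a.e.\ convergence of the second derivatives, which is
what its limit passages use.}

\begin{thm}[viscous approximation, \cite{GHKP}]\label{thm:GHKP}
Let $u_0\in L^{p_0}(\Omega;H^1)$ with $p_0>4$.
\begin{itemize}
\item[(a)] The quantities $\Ex\sup_t\norm{u_\ep(t)}_{H^1}^{p_0}$ and
$\Ex\int_0^T\!\int_\T\abs{q_\ep}^{5/2}\d x\,\d t$ are bounded uniformly in $\ep$.
\item[(b)] Let $S\in W^{2,\infty}_{\mathrm{loc}}(\R)$ be convex, with $S(0)=S'(0)=0$,
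$S''$ bounded and $\abs{zS-\frac12z^2S'}\lesssim z^2$. Put $H=S-zS'$. With
$S,S',S'',H$ evaluated at $q_\ep$,
\begin{align*}
\d\int_\T S\,\d x\le{}&\int_\T\Bigl[q_\ep S-\tfrac12q_\ep^2S'+G_\ep S'
+\tfrac14(\sigma_\ep^2)''H+\tfrac12\abs{\sigma_\ep'}^2q_\ep^2S''\Bigr]\d x\,\d t\\
&+\int_\T\sigma_\ep'H\,\d x\,\d W.
\end{align*}
\item[(c)] Every sequence $\ep\downarrow0$ has a subsequence along which
$(u_\ep,z_\ep,W)$ have copies that converge almost surely in
$C([0,T];L^2)\times H^1\times C([0,T])$ to a limit $(\tilde u,\tilde u(0),\tilde W)$.
The gradients of the copies converge weakly in $L^2_{t,x}$, almost surely. The limit
is a weak martingale solution, and satisfies \eqref{eq:energy} for $s=0$ and a.e.\
$s$, and all $t>s$.
\end{itemize}
\end{thm}

Let $(\phi_r)_{r\in\R}$ be the flow of the vector field $\sigma$, and set
\[
f_r(y)=\int_0^r\sigma'(\phi_s(y))\,\d s,\qquad
\Gamma_r(y)=\int_0^r\sigma''(\phi_s(y))e^{f_s(y)}\d s.
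\]
Then $\pd_y\phi_r=e^{f_r}$, $\pd_yf_r=\Gamma_r$ a.e., and
$e^{\abs{f_r}}+\abs{\Gamma_r}\le Ce^{C\abs r}$. The operators
$\cT_r\varphi=e^{f_r}\,\varphi\circ\phi_r$ form a strongly continuous group on $L^2$
and on $H^1$, with generator $\cA$. For a weak solution $u$, define
\[
v(t)=u(t)\circ\phi_{W(t)},\quad J(t)=e^{f_{W(t)}},\quad\Gamma(t)=\Gamma_{W(t)},
\quad b=\frac vJ,\quad p=\pd_yv=\cT_Wq.
\]

\begin{lem}[removal of the noise]\label{lem:flow}
Almost surely, $v$ is Lipschitz from $[0,T]$ to $L^2$, and
\begin{equation}\label{eq:v}
\pd_tv+b\,\pd_yv=-(\pd_xP)\circ\phi_W.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi$ be smooth and put $\psi=\cT_{-W}\varphi$, so that
$(v,\varphi)=(u,\psi)$. Since $\cA\varphi\in H^1$ and $\cA^2\varphi\in L^2$, the map
$r\mapsto\cT_r\varphi$ is $C^1$ in $H^1$ and $C^2$ in $L^2$. Hence
$\d\psi=\frac12\cA^2\psi\,\d t-\cA\psi\,\d W$. Apply the It\^o product rule in the
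triple $H^1\subset L^2\subset H^{-1}$ \cite[Theorem 4.2.5]{LR}, after localisation.
The $\d W$ terms cancel. The two second-order terms add up to $(u,\cA^2\psi)$, and
the covariation term is $(\sigma q,\cA\psi)=-(u,\cA^2\psi)$. Thus
\[
\d(v,\varphi)=-(uq+\pd_xP,\psi)\,\d t=-\bigl((uq+\pd_xP)\circ\phi_W,\varphi\bigr)\d t.
\]
A countable dense set of $\varphi$ gives \eqref{eq:v}.
\end{proof}

\section{A one-sided gradient bound}\label{sec:oleinik}

The argument of this section is deterministic. We fix a path for which
\eqref{eq:diss} and \eqref{eq:v} hold.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We proceed in three steps.

\smallskip\noindent\textit{1. Renormalisation.}
Put $g=J\,G\circ\phi_W$. Differentiating \eqref{eq:v} gives
\[
\pd_tp+\pd_y(bp)=\frac{p^2}{2J}+g,\qquad\pd_yb=\frac pJ-b\Gamma.
\]
We have $b\in L^\infty_tH^1_y$ and $p\in L^\infty_tL^2_y$. So when this equation is
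mollified in $y$, the commutator tends to zero in $L^1_{t,y}$
\cite[Lemma II.1]{DL}. It follows that, for every $C^1$ function $S(t,p)$ with bounded
partial derivatives and all $s<t$,
\begin{equation}\label{eq:renorm}
\int_\T S\,\d y\Big|_s^t=\int_s^t\!\!\int_\T\Bigl[S_t+\frac{pS-\frac12p^2S_p}{J}
-b\Gamma(S-pS_p)+gS_p\Bigr]\d y\,\d r.
\end{equation}
Let $\Theta_\ell(z)=\int_0^z\min(z',\ell)\,\d z'$ for $z\ge0$. Then
\[
0\le\Theta_\ell\le z\Theta_\ell',\qquad
\Theta_\ell-\tfrac12z\Theta_\ell'=\tfrac\ell2(z-\ell)_+.
\]
For a $C^1$ function $k(t)\ge0$, take $S=\Theta_\ell(z)$ with $z=(p-k)_+$. Then
\[
pS-\tfrac12p^2S_p=\tfrac\ell2\,p(z-\ell)_+-\tfrac12kp\,\Theta_\ell'(z),\qquad
\abs{S-pS_p}\le p\,\Theta_\ell'(z).
\]
Since $J^{\pm1}$ are bounded, \eqref{eq:diss} also holds for $p$. Therefore the
contribution of $\frac\ell2p(z-\ell)_+$ tends to zero along a sequence
$\ell\to\infty$. Along this sequence, with sup norms taken over $[0,T]\times\T$,
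\begin{equation}\label{eq:pos}
\int_\T\Theta_\ell(z)\,\d y\Big|_s^t\le o(1)+\int_s^t\!\!\int_\T\Theta_\ell'(z)
\Bigl[-\dot k-\frac{kp}{2\norm J_\infty}+\norm{b\Gamma}_\infty p+\norm g_\infty\Bigr]
\d y\,\d r.
\end{equation}

\smallskip\noindent\textit{2. The upper bound.}
For $t_0>0$, choose
\[
k(t)=A\Bigl(1+\frac1{t+t_0}\Bigr),\qquad
A=2\norm J_\infty\bigl(1+\norm{b\Gamma}_\infty+\norm g_\infty\bigr).
\]
Where $p>k$ we have $-\dot k\le kp/A$ and $1\le p\le kp/A$. So the bracket in
\eqref{eq:pos} is nonpositive there. Letting $\ell\to\infty$, we get
\[
\int_\T(p(t)-k(t))_+^2\,\d y\le\int_\T(p(0)-A/t_0)_+^2\,\d y.
\]
Sending $t_0\downarrow0$ gives $p(t)\le A(1+1/t)$. Since $q\circ\phi_W=p/J$, the
bounds on $f_r$, $\Gamma_r$ and $G$ yield \eqref{eq:oleinik}.

\smallskip\noindent\textit{3. Right-continuity.}
With $k=0$, \eqref{eq:pos} gives $\int p_+^2\,\d y\big|_s^t\le C(t-s)$, for a
path-dependent constant $C$. For $S=\Theta_\ell((-p)_+)$ we have
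$pS-\frac12p^2S_p\le0$, so \eqref{eq:renorm} gives the same bound for the negative
part of $p$. Thus $\limsup_{t\downarrow s}\norm{p(t)}_{L^2}\le\norm{p(s)}_{L^2}$ for
every $s$. As $p$ is weakly continuous in $L^2$, it is strongly right-continuous, and
so is $q=\cT_{-W}p$.
\end{proof}

\begin{rem}\label{rem:equiv}
Conversely, suppose that $u(t)\to u(0)$ in $H^1$ as $t\downarrow0$, and that
$q\le A(1+1/t)$ for some finite random $A$. For $\ell\ge2A$, the quantity in
\eqref{eq:diss} is at most
$2A\sup_{t\le2A/\ell}\int_{\{q(t)>\ell\}}q^2(t)\,\d x$, which tends to zero. So
\eqref{eq:diss} is equivalent to these two conditions together.
\end{rem}

\section{Existence of dissipative martingale solutions}\label{sec:existence}

\begin{prop}[viscous limits are dissipative]\label{prop:visc}
Every limit $\tilde u$ in Theorem \ref{thm:GHKP}(c) satisfies \eqref{eq:diss} almost
surely.
\end{prop}

\begin{proof}
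Take $S(z)=\frac12(z-\ell)_+^2$, with $\ell\ge1$, in Theorem \ref{thm:GHKP}(b). Then
\[
zS-\tfrac12z^2S'=-\tfrac\ell2z(z-\ell)_+,\qquad
\abs H+z^2S''+\abs{S'}^2\le3z^2\one_{\{z>\ell\}}.
\]
By part (a), the stochastic integral is a martingale, $G_\ep$ is bounded in
$L^2_{\omega,t,x}$, and
$\Ex\iint q_\ep^2\one_{\{q_\ep>\ell\}}\le C\ell^{-1/2}$. Taking expectations, and
using the Cauchy--Schwarz and Jensen inequalities, we obtain
\[
\ell\,\Ex\int_0^T\!\!\int_\T q_\ep(q_\ep-\ell)_+\,\d x\,\d t
\le\Ex\int_\T(\pd_xu_0-\ell)_+^2\,\d x+C\ell^{-1/4}.
\]
The function $z(z-\ell)_+$ is convex. By weak lower semicontinuity and Fatou's lemma,
the same bound holds for $\pd_x\tilde u$. Its right-hand side tends to zero as
$\ell\to\infty$. Since $z^2\one_{\{z>2\ell\}}\le2z(z-\ell)_+$, a second use of
Fatou's lemma proves \eqref{eq:diss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
If $\nu$ has bounded support, Theorem \ref{thm:GHKP} and Proposition \ref{prop:visc}
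give a dissipative martingale solution. By right-continuity in $H^1$,
\eqref{eq:energy} extends from a.e.\ $s$ to every $s$. A general $\nu$ is a countable
convex combination $\sum c_n\nu_n$ of laws with bounded support. Take the disjoint
union of the corresponding stochastic bases, with weights $c_n$ and with the index
$n$ measurable at time zero.
\end{proof}

\section{Characteristics and pathwise stability}\label{sec:char}

This section is again deterministic. We fix a dissipative path with
$\norm{u(t)}_{H^1}+\abs{W(t)}\le R$ on $[0,T]$. From now on, constants depend only on
$R$, $T$ and $\sigma$. The same constants serve on any shorter interval on which this
bound holds. Functions on $\T$ are regarded as periodic functions on $\R$, and
$q_0=\pd_xu(0)$.

\subsection{Lagrangian representation}
A \emph{characteristic} is a solution of $\dot Y=b(t,Y)$. Characteristics exist from
every point, because $b$ is bounded and continuous. For a characteristic with
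$Y(0)=\xi$, set
\begin{equation}\label{eq:XUL}
X=\phi_{W(t)}(Y),\quad U=u(t,X),\quad
\Lambda=f_{W(t)}(Y)-\int_0^t\Gamma(r,Y)\dot Y\,\d r.
\end{equation}
Let $(\alpha,\beta)$ solve the linear system
\begin{equation}\label{eq:ab}
\dot\alpha=\tfrac12e^{-\Lambda}\beta,\qquad\dot\beta=G(t,X)e^{\Lambda}\alpha,\qquad
(\alpha,\beta)(0)=(1,q_0(\xi)),
\end{equation}
and let $\tau(\xi)\in(0,\infty]$ be the first zero of $\alpha$. Since
$\abs\Lambda+\abs G\le C$, Gronwall's inequality, applied forwards and backwards,
gives
\begin{equation}\label{eq:size}
C^{-1}\bigl(1+q_0^2\bigr)\le\alpha^2+\beta^2\le C\bigl(1+q_0^2\bigr).
\end{equation}

\begin{prop}[Lagrangian representation]\label{prop:lagr}
For each $\xi$ there is exactly one characteristic with $Y(0)=\xi$, and
\begin{equation}\label{eq:U}
\dot U=-\pd_xP(t,X).
\end{equation}
For each $t$, the map $\xi\mapsto X(t,\xi)$ is nondecreasing and absolutely
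continuous, $X(t,\xi)-\xi$ is periodic, and for a.e.\ $\xi$,
\begin{equation}\label{eq:rep}
X_\xi=e^\Lambda\alpha^2\one_{\{t<\tau\}},\qquad
q^2(t,X)X_\xi=e^{-\Lambda}\beta^2\one_{\{t<\tau\}}.
\end{equation}
\end{prop}

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent\textit{1. Equation \eqref{eq:U} holds along every characteristic.}
Mollify \eqref{eq:v} in $y$ at scale $\delta$, and denote mollification by a
subscript. By the Cauchy--Schwarz inequality,
\[
\abs{b\,p_\delta-(bp)_\delta}(t,y)\le
C\norm{\pd_yb(t)}_{L^2(y-\delta,y+\delta)}\norm{p(t)}_{L^2(y-\delta,y+\delta)}.
\]
This is bounded, and tends to zero for every $(t,y)$. The function
$\pd_xP(t,\cdot)$ is bounded and continuous. Integrating the mollified equation along
$Y$ and using dominated convergence gives \eqref{eq:U}.

\smallskip\noindent\textit{2. Differentiation in the label.}
Let $s\in[0,T)$. Assume that the characteristics $Y(t,\xi)$ issued from $(s,\xi)$ are
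unique and absolutely continuous in $\xi$. By uniqueness they are nondecreasing in
$\xi$, and $Y-\xi$ is periodic. Define $X,U,\Lambda,\alpha,\beta,\tau$ as above, with
initial time $s$ and $(\alpha,\beta)(s)=(1,p(s,\xi))$. We claim that \eqref{eq:rep}
holds.

The chain rule is valid for a $W^{1,1}$ function composed with a monotone absolutely
continuous map. Moreover, $\pd_yb$ and $\pd_{xx}^2P$ are bounded in $L^1$, uniformly
in $t$. We may therefore differentiate the integrated equations for $Y$ and $U$ in
$\xi$. This yields versions of $Y_\xi$ and $U_\xi$ that represent the derivatives at
every $t$ and, for a.e.\ $\xi$, are absolutely continuous in $t$. They satisfy
\[
\dot Y_\xi=\bigl(q(t,X)-\Gamma(t,Y)\dot Y\bigr)Y_\xi,\qquad
\dot U_\xi=\bigl(\tfrac12q^2+G\bigr)(t,X)\,X_\xi,\qquad U_\xi=q(t,X)X_\xi,
\]
where $X_\xi=J(t,Y)Y_\xi$. Put
$Z=e^{-\Lambda}X_\xi=Y_\xi\exp\bigl(\int_s^t\Gamma\dot Y\,\d r\bigr)$. Then $Z\ge0$,
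$Z(s)=1$, and
\[
\dot Z=q(t,X)Z=e^{-\Lambda}U_\xi.
\]
By \eqref{eq:oleinik}, $\dot Z\le C(1+1/t)Z$. So once $Z$ vanishes it remains zero,
and so does $U_\xi$. Before that time,
\[
\dot U_\xi=\tfrac12e^{-\Lambda}U_\xi^2/Z+Ge^\Lambda Z,
\]
and it follows that $(\sqrt Z,U_\xi/\sqrt Z)$ solves the system in \eqref{eq:ab}.
Thus $Z=\alpha^2\one_{\{t<\tau\}}$ and $U_\xi=\alpha\beta\one_{\{t<\tau\}}$, which
proves the claim. In particular, $Y_\xi\le C(1+p^2(s,\xi))$, with $C$ independent of
$s$.

\smallskip\noindent\textit{3. The initial time.}
For $s>0$, \eqref{eq:oleinik} bounds $\pd_yb$ from above on $[s,T]$. Forward
characteristics from time $s$ are therefore unique and Lipschitz in $\xi$, and Step 2
applies. Hence any two characteristics starting at time zero satisfy
\[
\abs{Y_2(t)-Y_1(t)}\le C\abs{\int_{Y_1(s)}^{Y_2(s)}\bigl(1+p^2(s,y)\bigr)\d y},
\qquad0<s\le t.
\]
As $s\downarrow0$, $p^2(s)\to q_0^2$ in $L^1$ by Theorem \ref{thm:main}(ii). So the
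inequality also holds for $s=0$. This gives uniqueness and absolute continuity from
time zero, and Step 2 applies with $s=0$.
\end{proof}

The next lemma limits the amount of energy that can stay in a small set.

\begin{lem}[occupation estimate]\label{lem:occ}
For every Borel set $E\subset\T$,
\[
\int_\T(1+q_0^2)\int_0^{T\wedge\tau}\one_E(X)\,\d t\,\d\xi\le C\abs E^{1/3}.
\]
\end{lem}

\begin{proof}
Put $a=\alpha/\sqrt{1+q_0^2}$. By \eqref{eq:ab} and \eqref{eq:size}, there is $c>0$
such that $\abs{\dot a}\ge c$ whenever $0\le a<c$. Consider the components of
$\{t<T\wedge\tau:a<c\}$. A component on which $a$ increases must start at $0$, and
one on which $a$ decreases must end at $T\wedge\tau$. So there are at most two.
Consequently $\{t<T\wedge\tau:a<\delta\}$ has measure at most $C\delta$, for every
$\delta>0$.

At the remaining times before $\tau$, \eqref{eq:rep} gives
$1+q_0^2\le C\delta^{-2}X_\xi$. Since $\int_\T\one_E(X)X_\xi\,\d\xi=\abs E$, the
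integral in the lemma is at most $C\delta+C\delta^{-2}\abs E$. Optimise in $\delta$.
\end{proof}

\subsection{Comparison of two solutions}
Let $\bar u$ be a second dissipative path, with the same $W$ and the same bound $R$.
Bars denote the quantities associated with $\bar u$. Set
\begin{gather*}
d_0=\norm{u(0)-\bar u(0)}_{H^1},\qquad w=1+q_0^2+\bar q_0^2,\qquad
\theta=\tau\wedge\bar\tau,\\
D(t)=\sup_{s\le t}\sup_\xi\bigl(\abs{X-\bar X}+\abs{U-\bar U}\bigr)(s,\xi),\\
\lambda(t,\xi)=\sup_{s\le t\wedge\theta(\xi)}\abs{\Lambda-\bar\Lambda}(s,\xi),\qquad
\cL(t)=\int_\T w\,\lambda(t,\xi)\,\d\xi.
\end{gather*}
Since $X(t,\cdot)$ is onto and
$\abs{\bar u(t,x)-\bar u(t,y)}\le R\abs{x-y}^{1/2}$, we have
\begin{equation}\label{eq:euler}
\norm{u(t)-\bar u(t)}_{L^\infty}\le D(t)+R\sqrt{D(t)}.
\end{equation}

\begin{prop}[pathwise stability]\label{prop:stab}
There is a constant $C_0$ such that
\[
D(t)\le C_0\Bigl(d_0+\int_0^t\cL(s)\,\d s\Bigr),\qquad t\in[0,T].
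\]
\end{prop}

\begin{proof}
Introduce
\begin{gather*}
\mu=\bigl(U^2e^\Lambda\alpha^2+\tfrac12e^{-\Lambda}\beta^2\bigr)\one_{\{t<\tau\}},\qquad
M(t)=\int_0^t\norm{\mu-\bar\mu}_{L^1(\T)}\d s,\\
\Delta(t,\xi)=\sup_{s\le t\wedge\theta}\bigl(\abs{\alpha-\bar\alpha}+\abs{\beta-\bar\beta}\bigr).
\end{gather*}

\smallskip\noindent\textit{1. The differential equations.}
By \eqref{eq:rep} and a change of variables,
\[
\pd_x^jP(t,X(t,\xi))=\int_{\xi-2\pi}^\xi K^{(j)}\bigl(X(t,\xi)-X(t,\xi')\bigr)
\mu(t,\xi')\,\d\xi',\qquad j=0,1.
\]
The argument of $K^{(j)}$ lies in $[0,2\pi]$, and we use the restriction of $K$ to
that interval, which is smooth. Hence
\[
\abs{\pd_x^jP(t,X)-\pd_x^j\bar P(t,\bar X)}\le CD(t)+C\norm{\mu(t)-\bar\mu(t)}_{L^1}.
\]
Also $\dot Y=U/J(t,Y)$, with $1/J$ Lipschitz in $y$. From this, \eqref{eq:U},
\eqref{eq:ab}, \eqref{eq:size} and Gronwall's inequality, we obtain
\begin{align}
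D(t)&\le Cd_0+CM(t)+C\int_0^tD\,\d s,\label{eq:D}\\
\Delta(t)&\le C\abs{q_0-\bar q_0}+C\sqrt w\Bigl(M(t)+\int_0^t(D+\lambda)\,\d s\Bigr).
\label{eq:Delta}
\end{align}

\smallskip\noindent\textit{2. The breaking times.}
We claim that
\begin{equation}\label{eq:tau}
\abs{\tau\wedge t-\bar\tau\wedge t}\le C\int_0^t\Bigl(\frac\Delta{\sqrt w}+\lambda\Bigr)\d s.
\end{equation}
By symmetry we may assume $\tau<\bar\tau\wedge t$. Let $c>0$ be a small constant. If
$\Delta(\tau)\ge c\sqrt w$, then \eqref{eq:tau} follows by integrating over
$[\tau,t]$.

Suppose that $\Delta(\tau)<c\sqrt w$. We have $\alpha(\tau)=0$ and
$\beta(\tau)\le0$. By \eqref{eq:size} for both solutions,
$\sqrt w\le C_1(\abs{\beta(\tau)}+\Delta(\tau))$. Therefore
\[
\bar\beta(\tau)\le-(C_1^{-1}-2c)\sqrt w,\qquad0<\bar\alpha(\tau)\le c\sqrt w.
\]
On $[\tau,\bar\tau\wedge t]$, as long as $\bar\beta<0$, the function $\bar\alpha$
decreases. So $\bar\beta$ changes by at most $CTc\sqrt w$. If $c$ is small enough, it
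follows that $\bar\beta\le-\sqrt w/(2C_1)$ on the whole interval. Hence
\[
\bar\tau\wedge t-\tau\le C\bar\alpha(\tau)/\sqrt w.
\]
The first equation in \eqref{eq:ab} gives
$\bar\alpha(\tau)=\abs{\bar\alpha-\alpha}(\tau)\le C\int_0^\tau(\Delta+\sqrt w\lambda)\,\d s$.
This proves \eqref{eq:tau}.

\smallskip\noindent\textit{3. Conclusion.}
Before time $\theta$ we have $\abs{\mu-\bar\mu}\le C(wD+w\lambda+\sqrt w\Delta)$.
Between the two breaking times we have $\abs{\mu-\bar\mu}\le Cw$, and afterwards
$\mu=\bar\mu=0$. By \eqref{eq:tau},
\[
M(t)\le C\int_0^t\Bigl(D+\cL+\int_\T\sqrt w\,\Delta\,\d\xi\Bigr)\d s.
\]
Since $D$ and $\cL$ are nondecreasing, \eqref{eq:Delta} gives
$\int_\T\sqrt w\Delta\,\d\xi\le C(d_0+M+D+\cL)$. Together with \eqref{eq:D}, this
yields $D+M\le Cd_0+C\int_0^t(D+M+\cL)\,\d s$. Gronwall's inequality finishes the
proof.
\end{proof}

\section{Controlling the Stratonovich--It\^o correction}\label{sec:noise}

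Now let $u$ and $\bar u$ be dissipative solutions driven by the same Wiener process.
Their initial values may differ. Since characteristics are unique, they are limits of
Euler polygons. So $Y,X,U,\Lambda$ are adapted, and jointly measurable with the label
$\xi$. By It\^o's formula,
\begin{equation}\label{eq:X}
\d X=\bigl(U+\tfrac12(\sigma\sigma')(X)\bigr)\d t+\sigma(X)\,\d W.
\end{equation}
For every Lebesgue null set $N$, the occupation times formula gives
\begin{equation}\label{eq:null}
\int_0^T\one_N(X)\,\sigma^2(X)\,\d t=0\quad\text{almost surely.}
\end{equation}

\begin{lem}[It\^o form of $\Lambda$]\label{lem:Lambda}
For each $\xi$, we have
$\d\Lambda=\sigma'(X)\,\d W+\frac12(\sigma\sigma'')(X)\,\d t$.
\end{lem}

\begin{proof}
Let $\varsigma_n$ be mollifications of $\sigma'$. Define $f^n$, $\Gamma^n$ and
$\Lambda^n$ with $(\varsigma_n,\varsigma_n')$ in place of $(\sigma',\sigma'')$, but
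with the same $\phi_s$, $e^{f_s}$ and $Y$. It\^o's formula for $f^n_W(Y)$ gives
\[
\d\Lambda^n=\varsigma_n(X)\,\d W+\tfrac12(\sigma\varsigma_n')(X)\,\d t.
\]
Now $\varsigma_n\to\sigma'$ uniformly, and $\varsigma_n'\to\sigma''$ boundedly outside
a null set $N$. The right-hand side converges by \eqref{eq:null}. If $y\notin N$, then
$\phi_s(y)\notin N$ for a.e.\ $s$, whether or not $\sigma(y)=0$. Thus
$\Gamma_r^n(y)\to\Gamma_r(y)$ for such $y$. Since $\dot Y=0$ for a.e.\ $t$ with
$Y(t)\in N$, we conclude that $\Lambda^n\to\Lambda$.
\end{proof}

For $R\ge1$ and $\delta>0$, define the stopping times
\begin{gather*}
\rho=T\wedge\inf\Bigl\{t:\ \norm{u(t)}_{H^1}+\norm{\bar u(t)}_{H^1}+\abs{W(t)}>R
\ \text{ or }\ \min_{x\in\cB}\abs{u(t,x)}<\frac1R\Bigr\},\\
\rho_\delta=\rho\wedge\inf\{t:D(t)\ge\delta\},
\end{gather*}
with $\min\emptyset=\infty$. On $\{\rho>0\}$, the results of Section \ref{sec:char}
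hold on $[0,\rho]$ with deterministic constants. In particular
$|\dot U|\le C$ there. On $\{\rho=0\}$ we redefine $w=0$. Then $w$ is
$\cF_0$-measurable and $\int_\T w\,\d\xi\le C$. Put
$\theta_\delta=\theta\wedge\rho_\delta$.

The following lemma is the central estimate. It uses no regularity of $h$.

\begin{lem}[one dyadic scale]\label{lem:scale}
Let $4(1+\norm{\sigma'}_\infty)\delta\le\kappa\le2\norm\sigma_\infty$. Let
$\chi\in W^{2,\infty}(\T)$ be supported in $\{\kappa/2\le\abs\sigma\le2\kappa\}$, with
$|\chi^{(i)}|\le C\kappa^{-i}$ for $i=0,1,2$. Let $h$ be a Borel function on $\T$ with
$\abs h\le m\kappa$. Then, for a.e.\ $\xi$,
\begin{multline*}
\Ex\biggl[w\sup_{t\le\theta_\delta}
\abs{\int_0^t\chi(X)\bigl(h(X)-h(\bar X)\bigr)\d s}\biggr]\\
\le Cm\delta\;\Ex\biggl[w\biggl(1+\int_0^{\theta_\delta}
\frac{\kappa\,\one_{\operatorname{supp}\chi}(X)}{U^2+\kappa^{4/3}}\,\d s\biggr)\biggr].
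\end{multline*}
\end{lem}

\begin{proof}
We work on $\{\rho_\delta>0\}$ and on the interval $[0,\rho_\delta]$, where
$\abs{X-\bar X}+\abs{U-\bar U}\le\delta$. If $X\in\operatorname{supp}\chi$, then
$\kappa/4\le\abs\sigma\le3\kappa$ at both $X$ and $\bar X$. By \eqref{eq:null},
mollification and Fatou's lemma, we may therefore assume that $h$ is continuous.

\smallskip\noindent\textit{1. The corrector.}
Put $A=\max(\sigma^2,\kappa^2/16)$. For $\gamma>0$, let $F(\cdot,\gamma)$ be the unique
periodic solution of the linear equation
\[
\tfrac12A\,\pd_xF+\gamma F=h.
\]
It is $C^1$ in $(x,\gamma)$. Evaluating the equation at the extrema of $F$ gives the
first bound below, and the equation itself then gives the second. The third follows
from the first, since $\pd_\gamma F$ solves the same equation with source $-F$:
\begin{equation}\label{eq:F}
\abs F\le\frac{m\kappa}\gamma,\qquad\abs{\pd_xF}\le\frac{Cm}\kappa,\qquad
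\abs{\pd_\gamma F}\le\frac{m\kappa}{\gamma^2}.
\end{equation}

\smallskip\noindent\textit{2. Choice of the parameter.}
Let $\eta=\kappa^{2/3}$, so that $\eta/\kappa=\kappa/\eta^2$. Define
\[
\vartheta(U)=\max\Bigl(0,\min\Bigl(1,\frac12+\frac U{2\eta}\Bigr)\Bigr),\qquad
\zeta=\chi(X)\vartheta(U),\qquad\gamma(t)=\max(U(t),\eta).
\]
We estimate the integral with $\zeta$ in place of $\chi(X)$. The part with
$1-\vartheta(U)$ is treated in the same way, using $\gamma=\min(U,-\eta)$.

We have $\abs{\dot\gamma}\le C$ and $\kappa/\gamma\le C$. At times when $U\ge-\eta$,
\begin{equation}\label{eq:gamma}
\abs U\le\gamma,\qquad\frac{\abs{U-\gamma}}\kappa\le\frac{2\kappa}{\gamma^2},\qquad
\gamma^2\ge\tfrac12\bigl(U^2+\kappa^{4/3}\bigr).
\end{equation}
For the middle inequality, note that $U=\gamma$ unless $\gamma=\eta$.

\smallskip\noindent\textit{3. It\^o's formula.}
Set $\Psi(t)=\int_{\bar X(t)}^{X(t)}F(x,\gamma(t))\,\d x$, and write $[g]$ for
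$g(X)-g(\bar X)$. By \eqref{eq:X} and the corresponding equation for $\bar X$,
\[
\d\Psi=\bigl([h]+r\bigr)\d t+[\sigma F]\,\d W.
\]
At times when $X\in\operatorname{supp}\chi$, we have $A=\sigma^2$ at $X$ and $\bar X$.
The equation for $F$ then gives
\[
r=(U-\gamma)[F]+(U-\bar U)F(\bar X,\gamma)+\tfrac12[\sigma\sigma'F]
+\dot\gamma\int_{\bar X}^X\pd_\gamma F\,\d x.
\]
If also $U\ge-\eta$, then \eqref{eq:F} and \eqref{eq:gamma} yield
\[
\abs r\le Cm\delta\Bigl(1+\frac\kappa{\gamma^2}\Bigr),\qquad
\abs{[\sigma F]}\le Cm\delta.
\]
At all times, $\abs\Psi\le m\delta\kappa/\gamma$.

Next, $\d\zeta=a_1\,\d t+a_2\,\d W$, by It\^o's formula for the $W^{2,\infty}$
function $\chi$. The coefficients vanish unless $X\in\operatorname{supp}\chi$ and
$U\ge-\eta$, and they satisfy
\[
\abs{a_1}\le C\Bigl(1+\frac\gamma\kappa+\frac1\gamma\Bigr),\qquad\abs{a_2}\le C.
\]
The term $1/\gamma$ comes from the derivative of $\vartheta(U)$, which vanishes unless
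$\gamma=\eta$. The product rule now gives
\[
\zeta[h]\,\d t=\d(\zeta\Psi)-\bigl(\zeta r+a_1\Psi+a_2[\sigma F]\bigr)\d t
-\bigl(\zeta[\sigma F]+a_2\Psi\bigr)\d W.
\]
The process $\zeta\Psi$ and the coefficient of $\d W$ are bounded by $Cm\delta$. The
coefficient of $\d t$ is bounded by
\[
Cm\delta\Bigl(1+\frac{\kappa\,\one_{\operatorname{supp}\chi}(X)}{U^2+\kappa^{4/3}}\Bigr).
\]
Estimate the drift pathwise up to $\theta_\delta$. Estimate the martingale up to
$\rho_\delta$ by Doob's inequality, conditionally on $\cF_0$. This proves the lemma.
\end{proof}

\begin{prop}[log-Lipschitz estimate]\label{prop:log}
There are constants $\delta_0>0$ and $C$, depending only on $R$, $T$ and $\sigma$,
such that
\[
\Ex\,\cL(\rho_\delta)\le C\delta\log(1/\delta),\qquad0<\delta\le\delta_0.
\]
\end{prop}

\begin{proof}
We use Lemma \ref{lem:Lambda}. Since $\sigma'$ is Lipschitz, the term
$\int[\sigma']\,\d W$ contributes at most $C\delta$, by the conditional Doob
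inequality. It remains to treat $\int[\sigma\sigma'']\,\d s$.

\smallskip\noindent\textit{1. Decomposition.}
By the definition of $\cB$ and compactness, $\T$ is covered by finitely many open
arcs $I$, each of one of the following types:
\begin{itemize}
\item[(a)] $\abs\sigma$ or $\abs{\sigma'}$ is bounded below on $I$;
\item[(b)] \eqref{eq:tame} holds on $I$;
\item[(c)] every point of $I$ is within distance $1/(4R^4)$ of $\cB$.
\end{itemize}
Let $(\psi_I)$ be a smooth partition of unity subordinate to this cover. Take
$\delta_0\le1/2$ so small that the $\delta_0$-neighbourhood of
$\operatorname{supp}\psi_I$ lies in $I$. Choose a smooth $\varphi\ge0$, supported in
$[1/2,2]$, with $\sum_{j\in\mathbb Z}\varphi(2^js)=1$ for $s>0$. We consider the
functions
\[
\chi=\psi_I\,\varphi(\abs\sigma/\kappa),
\]
where $\kappa$ runs over the powers of $2$ allowed in Lemma \ref{lem:scale}. There are
$O(\log(1/\delta))$ of them, and their sum equals $1$ outside
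$\{\abs\sigma\le C\delta\}$. When $X$ lies in that set,
$\abs{[\sigma\sigma'']}\le C\delta$. So it suffices to show that each $\chi$
contributes at most $C\delta$.

Fix $\chi$, and let $E=\{x\in I:\abs{\sigma(x)}\le3\kappa\}$. Before time
$\rho_\delta$, if $X\in\operatorname{supp}\chi$, then both $X$ and $\bar X$ lie in $E$.

\smallskip\noindent\textit{2. Arcs of type (a).}
Here $\abs E\le C\kappa$. Apply Lemma \ref{lem:scale} to $h=\sigma\sigma''\one_E$,
with $m=C$, and integrate in $\xi$. Lemma \ref{lem:occ}, applied to both solutions,
gives
\[
\int_\T w\int_0^{\theta_\delta}
\frac{\kappa\,\one_{\operatorname{supp}\chi}(X)}{U^2+\kappa^{4/3}}\,\d s\,\d\xi
\le\kappa^{-1/3}\int_\T w\int_0^{\theta_\delta}\one_E(X)\one_E(\bar X)\,\d s\,\d\xi\le C.
\]

\smallskip\noindent\textit{3. Arcs of type (b).}
The Lipschitz function $h_0$ contributes at most $C\delta$. For
$h=(\sigma\sigma''-h_0)\one_E$ we may take $m=C\kappa^{1/3}$, after a modification on
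a null set which is harmless by \eqref{eq:null}. This compensates the bound
$\kappa/(U^2+\kappa^{4/3})\le\kappa^{-1/3}$.

\smallskip\noindent\textit{4. Arcs of type (c).}
Before time $\rho$, we have $\abs u\ge1/R$ on $\cB$ and
$\abs{u(t,x)-u(t,y)}\le R\abs{x-y}^{1/2}$. So $\abs U\ge1/(2R)$ whenever $X\in I$.
Lemma \ref{lem:scale}, with $h=\sigma\sigma''\one_E$ and $m=C$, again gives $C\delta$.
\end{proof}

\section{Uniqueness and convergence}\label{sec:unique}

We keep the setting of Section \ref{sec:noise}.

\begin{lem}[stability in probability]\label{lem:osgood}
Let $n_1>n_0\ge1$ be integers with $C_02^{-n_0}\le\delta_0$, and put
$L=\sum_{n=n_0}^{n_1}1/n$. Then
\begin{equation}\label{eq:osgood}
\prob\bigl(\rho>0,\ D(\rho)>C_02^{-n_0}\bigr)\le\prob\bigl(d_0>2^{-n_1-1}\bigr)+\frac CL.
\end{equation}
\end{lem}

\begin{proof}
Put $\cD(t)=d_0+\int_0^t\cL\,\d s$. By Proposition \ref{prop:stab}, $D\le C_0\cD$ on
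$[0,\rho]$. Let $\delta_n=C_02^{-n}$ and $N_n=2^n\cL(\rho_{\delta_n})$.
Proposition \ref{prop:log} gives $\Ex N_n\le Cn$ for $n\ge n_0$.

If $t\le\rho$ and $\cD(t)<2^{-n}$, then $t\le\rho_{\delta_n}$, and so
$\cL(t)\le2^{-n}N_n$. Thus $\cD$ needs a time of at least $1/(2N_n)$ to cross
$[2^{-n-1},2^{-n}]$.

Suppose that $d_0\le2^{-n_1-1}$ and $D(\rho)>C_02^{-n_0}$. Then $\cD$ crosses all
these intervals for $n_0\le n\le n_1$. Hence $\sum1/N_n\le2T$, and the
Cauchy--Schwarz inequality gives
\[
L^2\le2T\sum_{n=n_0}^{n_1}\frac{N_n}{n^2}.
\]
The right-hand side has expectation at most $CL$. Markov's inequality proves
\eqref{eq:osgood}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Here $d_0=0$. Let $n_1\to\infty$ and then $n_0\to\infty$ in \eqref{eq:osgood}. This
gives $D(\rho)=0$ almost surely, so $u=\bar u$ on $[0,\rho]$ by \eqref{eq:euler}. As
$R\to\infty$, $\rho$ increases to $T_\cB$. The claim follows by continuity.
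\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
We treat the three assertions in turn.

\smallskip\noindent\textit{1. Strong solutions.}
Since $\cB=\emptyset$, Theorem \ref{thm:main} gives both martingale solutions and
pathwise uniqueness on $[0,T]$. The constraints in Definition \ref{def:sol} depend
only on the joint law of $(u,W)$, so the Yamada--Watanabe theorem applies in the
general form of \cite{Kur}. For each initial law, it provides a Borel map $\cS$ such
that, on any stochastic basis, $\cS(u_0,W)$ is a dissipative solution and is the only
one. The law of $(u,W)$ is therefore that of the solution in
Theorem \ref{thm:main}(i), and \eqref{eq:energy} holds. This proves (i).

\smallskip\noindent\textit{2. Dependence on the data.}
By \eqref{eq:energy}, localisation, and the Burkholder--Davis--Gundy and Gronwall
inequalities, every dissipative solution satisfies
\[
\Ex\Bigl[\one_{\{\norm{u(0)}_{H^1}\le R_0\}}\sup_{t\le T}\norm{u(t)}_{H^1}^2\Bigr]
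\le C(T,\sigma)R_0^2.
\]
Let $\bar u$ run through the solutions with the approximating data. These data are
bounded in probability in $H^1$. Hence $\prob(\rho<T)\to0$ as $R\to\infty$, uniformly
along the sequence. For fixed $R$ and $n_0$, the right-hand side of \eqref{eq:osgood}
is made small by first taking $n_1$ large, and then using that $d_0\to0$ in
probability. Together with \eqref{eq:euler}, this proves (ii).

\smallskip\noindent\textit{3. Vanishing viscosity.}
By Proposition \ref{prop:visc} and Step 1, every limit in Theorem \ref{thm:GHKP}(c)
equals $\cS(\tilde u(0),\tilde W)$. Also $z_\ep\to u_0$ in $H^1$ almost surely.
Therefore the whole family $(u_\ep,u_0,W)$ converges in law to $(u,u_0,W)$. For any
continuous map $\cS':H^1\times C([0,T])\to C([0,T];L^2)$, it follows that
\[
\Ex\bigl[1\wedge\norm{u_\ep-\cS'(u_0,W)}_{C_tL^2_x}\bigr]\longrightarrow
\Ex\bigl[1\wedge\norm{\cS(u_0,W)-\cS'(u_0,W)}_{C_tL^2_x}\bigr].
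\]
The limit can be made arbitrarily small by the choice of $\cS'$. Hence $u_\ep\to u$ in
$C([0,T];L^2)$ in probability. The inequality
$\norm g_{L^\infty}^2\lesssim\norm g_{L^2}\norm g_{H^1}$ and
Theorem \ref{thm:GHKP}(a) give uniform convergence, which is (iii).
\end{proof}

\appendix

\section{The exceptional set}\label{sec:B}

If all zeros of $\sigma$ are simple, then $\cB=\emptyset$ by definition. This
condition is open in the $C^1$ topology, hence in $W^{2,\infty}$. It is also dense:
by Sard's theorem, $\sigma+c$ has only simple zeros for a.e.\ constant $c$.

Next, suppose that $\sigma''$ is $\frac14$-H\"older continuous on a closed interval
$I$, and put $h=\sigma\sigma''$. By Young's inequality, for $x,y\in I$,
\[
\abs{h(x)-h(y)}\le C\abs{x-y}+C\abs{\sigma(x)}\abs{x-y}^{1/4}
\le C_1\bigl(\abs{x-y}+\abs{\sigma(x)}^{4/3}\bigr).
\]
The function $h_0(x)=\inf_{y\in I}\bigl(h(y)+C_1\abs{x-y}\bigr)$ is Lipschitz, and
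\[
h-C_1\abs\sigma^{4/3}\le h_0\le h\quad\text{on }I.
\]
So \eqref{eq:tame} holds on $I$. Since $h_0$ vanishes at the zeros of $\sigma$, the
functions obtained on the two sides of a zero can be glued. Consequently
$\cB=\emptyset$ whenever $\sigma''$ is $\frac14$-H\"older continuous on each side of
every degenerate zero of $\sigma$.

\end{document}
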